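\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}[1]{\boldsymbol{#1}}
\newcommand{\sa}{\mathfrak{s}}
\newcommand{\ri}{\mathfrak{r}}

\title{\small\bf\MakeUppercase{A Short Proof of Convergence to the
Fit-Complexity Frontier}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fudenberg and Mudekereza show that when a capacity-constrained learner's
action frequencies converge, her model weights approach the fit-complexity
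frontier, her shadow price per observation approaches the prices that
support it, and her misspecification concern converges. We give a shorter,
self-contained proof of the full theorem. One application of Jensen's
inequality gives a bound that holds at every history and settles the claims
about weights and prices together. The only probabilistic input is the
strong law for i.i.d.\ draws. The same preliminaries give short proofs of
their theorems on evidence filtering and on cycles.
\end{abstract}

\section{Introduction}

A learner with limited cognitive capacity records her evidence in two
places. Some of it changes the weights she puts on her models, and the rest
changes the shadow price of capacity. A description of her long-run behavior
must account for both. \citet{fm26}, henceforth FM, show that the weights
approach the solutions of a linear program and that the price per
observation approaches the solutions of its dual. They prove these facts by
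separate limit arguments. This note shows that it is easier to prove them at
once.

To see why, think of a forecaster who spreads a fixed budget of effort over
models that differ in accuracy and in cost. Any affordable mixture of models
gives an upper bound on the smallest error she can achieve, and any price
for effort gives a lower bound. If the upper bound from her current mixture
nearly equals the lower bound from her current price, then both are nearly
optimal. We can conclude this without solving her problem.

Our main step shows that the two bounds are always close
(Proposition~\ref{prop:gap}). Let $\eta_t$ be the model weights after $t$
observations, $\mu_t$ the shadow price, $D_t$ the sample error of each
model, $k$ its complexity, $K$ the capacity, and $\pi_0$ the prior. Then,
for every model $\m q$,
\[
\E_{\eta_t}[D_t]\le D_t(\m q)+\frac{\mu_t}{t}\big(k(\m q)-K\big)
+\frac1t\log\frac1{\pi_0(\m q)}.
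\]
Taking $\m q$ to be a cheap model shows that $\mu_t/t$ is bounded. Letting
$t\to\infty$ shows that all limiting weights and prices are optimal. With a
formula for misspecification concern in terms of empirical frequencies, this
proves FM's long-run theorem (Theorem~\ref{thm:frontier}).

FM's proof has several more layers. It applies the Azuma--Hoeffding
inequality and Borel--Cantelli to two families of martingales, computes the
exponential decay rates of the posterior, and proves uniform convergence of
the entropy-regularized objectives. It then builds the regularized dual,
identifies its maximizer and its value, and proves uniform convergence of
the dual objectives. We need none of these steps. Once the shadow price has
been defined, our tools are the ordinary strong law, Jensen's inequality,
and the fact that a minimum is at most an average.

We treat the long-run theorem as FM's main result because their equilibrium
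analysis rests on it. We also prove the other two theorems in their main
text, and we keep their numbering. Theorem~\ref{thm:filter}, on how
complexity filters evidence, follows by differentiating two constraints; the
gain here is modest, since FM's proof is already short. In
Theorem~\ref{thm:cycles}, on cycles, one observation about the peaks of the
risky frequency replaces a case-by-case trapping argument. All three
theorems are proved under FM's hypotheses, and no result of theirs is
assumed. We do not treat their model-selection application or the normative
benchmark in their online appendix.

\subsection{Related Work}

\paragraph{Cognitive constraints.}
The model and the three theorems are due to FM, whose proofs are the only
ones we know of. Their model extends \citet{lanzani25}, and evaluates
actions by the multiplier criterion of \citet{hansen01}. We retain FM's idea
of bounding the price by testing against a cheap model. The regression that
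drives our proof of Theorem~\ref{thm:filter} appears in their paper as an
interpretation of the result. Our argument for Theorem~\ref{thm:cycles} is a
relative of the crossing argument for two-action problems in their online
appendix.

\paragraph{Entropic penalties.}
Lemma~\ref{lem:tilt} is FM's Lemma~1, an instance of the information
projection of \citet{csiszar75}. For a linear program with a fixed cost
vector, \citet{cominetti94} study primal and dual convergence as an entropic
penalty vanishes, and \citet{weed18} gives explicit bounds for the primal
solution. Our Proposition~\ref{prop:gap} is a primal-dual counterpart of the
``slow rate'' in \citet[Proposition~1]{weed18}. Certifying a penalized
solution by its own multiplier is standard for barrier methods
\citep[Section~11.2]{boyd04}, and the underlying estimate for exponential
weights is familiar from statistical aggregation \citep{leung06}. We claim
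no novelty for these devices. Our contribution is to observe that
complementary slackness turns that estimate into a proof of FM's theorem.

\paragraph{Misspecified learning.}
\citet{berk66} shows that posteriors concentrate on the models of least
divergence. \citet{esponda21} extend this to endogenous data by comparing
sample log likelihoods with the divergence at the current action
frequencies. Lemma~\ref{lem:data} makes the same comparison, and its second
part is contained in FM's online appendix. Its proof uses the method of
types \citep[Chapter~11]{cover06} and the action-by-action sampling scheme
of bandit theory \citep[Section~4.6]{lattimore20}, which FM use for other
results.

\section{Static Framework}

\subsection{Primitives}

The action set $A$ and outcome set $Y$ are finite, and utility is
$u:A\times Y\to\R$. A model is a family $\m q=(q_a)_{a\in A}\in\Delta(Y)^A$.
The agent has a finite set $Q$ of models, each with $q_a(y)>0$ for all $a$
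and $y$, and a prior $\pi_0$ with full support on $Q$. The true model
$\m p^\star\in\Delta(Y)^A$ is arbitrary. We write $R(\cdot\Vert\cdot)$ for
relative entropy.

Complexity is a function $k:Q\to\R_+$, and capacity $K$ satisfies
$\min k<K<\max k$. It is convenient to work with \emph{excess complexity}
$\kappa:=k-K$, so that the feasible model weights are
$\mathcal E_K:=\{\eta\in\Delta(Q):\E_\eta[\kappa]\le0\}$.

\subsection{Recognition and choice}

Given a posterior $\pi$, the agent's \emph{recognition distribution}
minimizes $R(\cdot\Vert\pi)$ over $\mathcal E_K$.

\begin{lemma}[Recognition]\label{lem:tilt}
Let $\pi\in\Delta(Q)$ have full support. Exactly one pair
$(\eta,\mu)\in\Delta(Q)\times\R_+$ satisfies
\begin{equation}\label{eq:tilt}
\eta\propto\pi e^{-\mu\kappa},\qquad
\E_\eta[\kappa]\le0,\qquad
\mu\,\E_\eta[\kappa]=0.
\end{equation}
This $\eta$ is the unique recognition distribution, and $\mu>0$ exactly when
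$\E_\pi[k]>K$.
\end{lemma}

Thus $\mu$ is FM's shadow price of capacity: it is zero if $\pi$ is
feasible, and otherwise it is the tilt that brings expected complexity down
to $K$. Our proofs use no property of recognition other than
\eqref{eq:tilt}.

With weights $\eta$ and misspecification concern $\lambda>0$, the value of
action $a$ is
\[
V_\lambda(a;\eta):=\E_\eta[v_\lambda(a;\cdot)],\qquad
v_\lambda(a;\m q):=-\frac1\lambda\log\E_{q_a}\big[e^{-\lambda u(a,y)}\big].
\]
At $\lambda=0$ we use $v_0(a;\m q):=\E_{q_a}[u(a,y)]$.

\subsection{Effects of evidence}

Fix $\lambda\ge0$, a full-support $\pi\in\Delta(Q)$, and a score
$g:Q\to\R$. Let $(\eta^s,\mu^s)$ solve \eqref{eq:tilt} for the posterior
$\pi^s\propto\pi e^{sg}$, and let $I$ be an open interval on which
$\E_{\pi^s}[k]>K$. For $s\in I$, regressing $g$ on complexity under $\eta^s$
gives the slope and residual
\[
\beta^s:=\frac{\Cov_{\eta^s}(k,g)}{\Var_{\eta^s}(k)},\qquad
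g^s:=g-\E_{\eta^s}[g]-\beta^s\kappa.
\]

\begin{theorem}[FM: evidence filtering]\label{thm:filter}
At each $s\in I$, and for all $a,b\in A$,
\begin{gather*}
\frac{d\mu^s}{ds}=\beta^s,\qquad \frac{d}{ds}\log\eta^s=g^s,\\
\frac{d}{ds}\big[V_\lambda(a;\eta^s)-V_\lambda(b;\eta^s)\big]
=\Cov_{\eta^s}\big(v_\lambda(a;\cdot)-v_\lambda(b;\cdot),\,g^s\big).
\end{gather*}
\end{theorem}

A regression appears because total weight and expected complexity are both
constant on $I$. Differentiating these two constraints gives its normal
equations.

\section{Dynamic Framework}

\subsection{Dynamic environment}

Given the past and the action $a_t$, the outcome $y_t$ has distribution
$p^\star_{a_t}$. Let $L_t(\m p):=\prod_{i\le t}p_{a_i}(y_i)$ for
$\m p\in\Delta(Y)^A$, and let $(\eta_t,\mu_t)$ solve \eqref{eq:tilt} for the
posterior $\pi_t\propto\pi_0L_t$ on $Q$. For $t\ge1$, write
$\rho_t:=\mu_t/t$, and let $\alpha_t\in\Delta(A)$ be the empirical
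distribution of $a_1,\dots,a_t$.

\paragraph{Misspecification concern.}
Let $\underline u:=\max_a\min_yu(a,y)$ and $B:=\max u-\min u$, with $1/B$
read as zero if $B=0$. For a constant $c>0$, concern starts at $\lambda_0=0$
and follows
\begin{equation}\label{eq:concern}
ct\lambda_t=\log\frac{\max_{\m p\in\Delta(Y)^A}L_t(\m p)}
{\max_{\m q\in Q}L_t(\m q)}
+\frac1B\sum_{a\in A}\Big(\sum_{i\le t:\,a_i=a}
\big[\underline u-u(a,y_i)\big]\Big)_+ .
\end{equation}

\paragraph{Decision criterion.}
A \emph{policy} picks, at every history, an action $a_{t+1}$ that maximizes
$V_{\lambda_t}(\cdot;\eta_t)$.

\paragraph{Population and sample fit.}
For $p\in\Delta(Y)$, let $\sigma_a(p):=\frac1B(\underline
u-\E_p[u(a,y)])_+$ be the normalized payoff shortfall of action $a$. For
$\alpha\in\Delta(A)$, define
\[
D(\m q;\alpha):=\sum_a\alpha(a)R(p^\star_a\Vert q_a),\qquad
\tau(\alpha):=\frac1c\Big[\min_{\m q\in Q}D(\m q;\alpha)
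+\sum_a\alpha(a)\sigma_a(p^\star_a)\Big].
\]
Both are continuous in $\alpha$. Let $\hat p_{t,a}$ be the empirical
distribution of the outcomes that followed $a$ up to date $t$, chosen
arbitrarily if $a$ has not been played. The sample counterpart of $D$ is
\[
D_t(\m q):=\sum_{a:\,\alpha_t(a)>0}\alpha_t(a)R(\hat p_{t,a}\Vert q_a)\ge0.
\]

\begin{lemma}[Sample fit]\label{lem:data}\hfill
\begin{enumerate}
\item[\textnormal{(i)}] At every history with $t\ge1$,
$\pi_t\propto\pi_0e^{-tD_t}$ and
$c\lambda_t=\min_QD_t+\sum_a\alpha_t(a)\sigma_a(\hat p_{t,a})$.
\item[\textnormal{(ii)}] Under any policy, there is an event $\Omega_0$ of
probability one on which $\lambda_t-\tau(\alpha_t)\to0$ and
$D_t(\m q)-D(\m q;\alpha_t)\to0$ for all $\m q\in Q$.
\end{enumerate}
\end{lemma}

Part (i) says that $\lambda_t$ is exactly $\tau(\alpha_t)$ with the true
outcome distributions replaced by the empirical ones. Part (ii) is then the
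strong law. All remaining arguments are deterministic.

\subsection{A finite-sample bound}

\begin{proposition}[Fit and price]\label{prop:gap}
At every history with $t\ge1$, and for every $\m q\in Q$,
\begin{equation}\label{eq:gap}
\E_{\eta_t}[D_t]\le D_t(\m q)+\rho_t\kappa(\m q)
+\frac1t\log\frac1{\pi_0(\m q)}.
\end{equation}
\end{proposition}

Up to a term of order $1/t$, the agent's mixture fits as well as any single
model, once that model is charged $\rho_t$ per unit of excess complexity. No
charge appears on the left, because either the price or the mixture's excess
complexity is zero. This is why one inequality controls both the weights and
the price.

\begin{example}[Two models]\normalfont
Let $Q=\{\m q^S,\m q^C\}$, with complexities $0$ and $1$. If $\mu_t>0$, then
$\eta_t(\m q^C)=K$, and the two instances of \eqref{eq:gap} rearrange to
\[
\frac{\log\pi_0(\m q^C)}{(1-K)t}
\le\rho_t-\big[D_t(\m q^S)-D_t(\m q^C)\big]
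\le-\frac{\log\pi_0(\m q^S)}{Kt}.
\]
The simple model bounds the price from above, and the complex model bounds
it from below.\hfill$\bigtriangledown$
\end{example}

\subsection{Convergence to the fit-complexity frontier}

The \emph{fit-complexity frontier} and its dual objective are
\[
F_K(\alpha):=\min_{\eta\in\mathcal E_K}\E_\eta[D(\cdot;\alpha)],\qquad
\Phi(\rho;\alpha):=\min_{\m q\in Q}\big[D(\m q;\alpha)+\rho\kappa(\m q)\big].
\]
Let $\mathcal H_K(\alpha)$ be the set of feasible weights that attain
$F_K(\alpha)$, and let
$\mathcal R_K(\alpha):=\arg\max_{\rho\ge0}\Phi(\rho;\alpha)$. Since a
minimum is at most an average,
\begin{equation}\label{eq:weak}
\Phi(\rho;\alpha)\le\E_\eta[D(\cdot;\alpha)+\rho\kappa]
\le\E_\eta[D(\cdot;\alpha)]
\qquad\text{for all }\eta\in\mathcal E_K,\ \rho\ge0.
\end{equation}

\begin{theorem}[FM: the long run]\label{thm:frontier}
Fix a policy. On a single event of probability one, the following hold for
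each path on which $\alpha_t$ has a limit $\alpha$:
\begin{enumerate}
\item[\textnormal{(i)}] $\lambda_t\to\tau(\alpha)$.
\item[\textnormal{(ii)}] $\mathcal H_K(\alpha)$ contains all accumulation
points of $\eta_t$.
\item[\textnormal{(iii)}] $\mu_t/t$ is bounded, and $\mathcal R_K(\alpha)$
contains all its accumulation points.
\end{enumerate}
In particular, $(\eta_t,\lambda_t,\mu_t/t)\to
(\eta^\star,\tau(\alpha),\rho^\star)$ when
$\mathcal H_K(\alpha)=\{\eta^\star\}$ and
$\mathcal R_K(\alpha)=\{\rho^\star\}$.
\end{theorem}

In the limit, \eqref{eq:gap} is the reverse of \eqref{eq:weak}, and a pair
that satisfies both must be optimal. We do not need to know in advance that
the dual has a solution or that the two optimal values agree. The same
reasoning gives an error bound at each date.

\begin{corollary}[Error bound]\label{cor:bound}
At every history with $t\ge1$, and for every $\alpha\in\Delta(A)$, the
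errors $\E_{\eta_t}[D(\cdot;\alpha)]-F_K(\alpha)$ and
$F_K(\alpha)-\Phi(\rho_t;\alpha)$ are nonnegative, and their sum is at most
\[
2\max_{\m q\in Q}\big|D_t(\m q)-D(\m q;\alpha)\big|
+\frac1t\log\frac1{\min_Q\pi_0}.
\]
With $\alpha=\alpha_t$, both errors vanish almost surely, whether or not
$\alpha_t$ converges.
\end{corollary}

\section{Long-run cycles}

Let $A=\{\sa,\ri\}$, where the safe action $\sa$ pays a constant $\bar u$
and the risky payoff $u(\ri,\cdot)$ is nonconstant. Let
$Q=\{\m q^S,\m q^C\}$, with complexities $k_S<K<k_C$. Write
$d_a^j:=R(p^\star_a\Vert q_a^j)$. As in FM, assume that
$\gamma_a:=d_a^S-d_a^C>0$ for both actions and that $d_\sa^C<d_\ri^C$.

The largest feasible weight on $\m q^C$ is $\chi_K:=(K-k_S)/(k_C-k_S)$. At
that weight, the advantage of the risky action is
\[
\Delta_K(\lambda):=(1-\chi_K)v_\lambda(\ri;\m q^S)
+\chi_Kv_\lambda(\ri;\m q^C)-\bar u.
\]
Let $\lambda_a:=\tau(\delta_a)$, where $\delta_a$ is the point mass on $a$,
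and let $\ell(x):=\lambda_\sa+x(\lambda_\ri-\lambda_\sa)$. Set $x_K:=0$ if
$\Delta_K(\lambda_\sa)\le0$, and $x_K:=1$ if $\Delta_K(\lambda_\ri)\ge0$.
Otherwise, let $x_K$ be the root of $\Delta_K(\ell(x))=0$ in $(0,1)$. The
proof verifies that this defines $x_K$ uniquely. A \emph{$\lambda$-cycle}
means that $\alpha_t(\ri)$ has a limit in $(0,1)$.

\begin{theorem}[FM: cycles]\label{thm:cycles}
Under any policy, almost surely, $\eta_t(\m q^C)\to\chi_K$,
$\lambda_t-\ell(\alpha_t(\ri))\to0$, $\alpha_t(\ri)\to x_K$, and
\[
\frac{\mu_t}{t}\longrightarrow
\frac{(1-x_K)\gamma_\sa+x_K\gamma_\ri}{k_C-k_S}>0.
\]
Hence there is a $\lambda$-cycle exactly when
$\Delta_K(\lambda_\sa)>0>\Delta_K(\lambda_\ri)$.
\end{theorem}

The risky frequency peaks only at dates when risk is chosen. If its limit
superior is positive, risk must therefore be weakly optimal at that
frequency, which rules out a limit superior above $x_K$. The troughs give
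the opposite bound. Interior and boundary values of $x_K$ need no separate
treatment.

\section{Conclusion}

Recognition is an exponential weighting whose complexity charge averages to
zero. This makes the agent's weights and her shadow price certificates for
each other at every date, and the long-run characterization follows by
taking limits. The proof of Theorem~\ref{thm:frontier} never uses the
optimality of her actions, so it applies to any history-dependent action
rule.

\appendix

\section{Appendix: Proofs of main results}

The two lemmas and the corollary are proved in Appendix~\ref{app:omitted}.
The proofs of the lemmas rely on nothing in this appendix.

\subsection{Proof of Theorem \ref{thm:filter}}

For $s\in I$, Lemma~\ref{lem:tilt} gives $\mu^s>0$ and hence
$\E_{\eta^s}[\kappa]=0$. So $\mu^s$ solves
$\E_\pi[\kappa e^{sg-\mu\kappa}]=0$. The left side is smooth and has a
strictly negative derivative in $\mu$, so the root is unique and, by the
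implicit function theorem, differentiable in $s$. Thus
\[
h:=\frac{d}{ds}\log\eta^s=g-\zeta-\frac{d\mu^s}{ds}\,\kappa
\]
for a scalar $\zeta$, and $\frac{d}{ds}\E_{\eta^s}[w]=\E_{\eta^s}[wh]$ for
every $w:Q\to\R$. Taking $w=1$ and $w=\kappa$ gives
$\E_{\eta^s}[h]=\E_{\eta^s}[\kappa h]=0$. These equations say that
$\zeta=\E_{\eta^s}[g]$ and $d\mu^s/ds=\beta^s$, so $h=g^s$. Taking
$w=v_\lambda(a;\cdot)-v_\lambda(b;\cdot)$ gives the last identity, since $h$
has mean zero. \qed

\subsection{Proof of Proposition \ref{prop:gap}}

Let $f:=D_t+\rho_t\kappa$ and $Z:=\E_{\pi_0}[e^{-tf}]$. By \eqref{eq:tilt}
and Lemma~\ref{lem:data}(i), $\eta_t=\pi_0e^{-tf}/Z$ and
$\E_{\eta_t}[f]=\E_{\eta_t}[D_t]$. Jensen's inequality and the bound
$Z\ge\pi_0(\m q)e^{-tf(\m q)}$ give
\[
e^{t\E_{\eta_t}[D_t]}\le\E_{\eta_t}\big[e^{tf}\big]=\frac1Z
\le\frac{e^{tf(\m q)}}{\pi_0(\m q)}.
\]
Take logarithms and divide by $t$. \qed

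\subsection{Proof of Theorem \ref{thm:frontier}}

Fix a path in $\Omega_0$ with $\alpha_t\to\alpha$. Lemma~\ref{lem:data}(ii)
gives $D_t\to D(\cdot;\alpha)$ and $\lambda_t\to\tau(\alpha)$, which proves
(i).

Apply \eqref{eq:gap} to a model with $\kappa(\m q)<0$. The left side is
nonnegative and $D_t(\m q)$ converges, so $\rho_t$ is bounded. The pair
$(\eta_t,\rho_t)$ therefore stays in a compact subset of
$\mathcal E_K\times\R_+$, and any accumulation point of either coordinate
extends to an accumulation point $(\bar\eta,\bar\rho)$ of the pair. For all
$\eta\in\mathcal E_K$ and $\rho\ge0$,
\[
\Phi(\rho;\alpha)\le\E_{\bar\eta}[D(\cdot;\alpha)]
\le\Phi(\bar\rho;\alpha)\le\E_\eta[D(\cdot;\alpha)].
\]
The outer inequalities are \eqref{eq:weak}. The middle one is the limit of
\eqref{eq:gap}, minimized over $\m q$. Hence
$\bar\eta\in\mathcal H_K(\alpha)$ and $\bar\rho\in\mathcal R_K(\alpha)$,
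which proves (ii) and (iii). The last claim holds because a bounded sequence
with only one accumulation point converges. \qed

\subsection{Proof of Theorem \ref{thm:cycles}}

Fix a path in $\Omega_0$, and write $x_t:=\alpha_t(\ri)$ and
$\varphi:=\Delta_K\circ\ell$.

\paragraph{Step 1: weights and concern.}
By Lemma~\ref{lem:data}(ii),
\[
\Gamma_t:=D_t(\m q^S)-D_t(\m q^C)=(1-x_t)\gamma_\sa+x_t\gamma_\ri+o(1).
\]
So $t\Gamma_t\to\infty$, and $\pi_t(\m q^C)\to1$ by
Lemma~\ref{lem:data}(i). For all large $t$, Lemma~\ref{lem:tilt} then gives
$\mu_t>0$ and $\eta_t(\m q^C)=\chi_K$, so the advantage of risk is
$\Delta_K(\lambda_t)$. Since $\m q^C$ minimizes $D(\cdot;\alpha)$ for every
$\alpha$, the function $\tau$ is affine, and $\lambda_t-\ell(x_t)\to0$.

\paragraph{Step 2: the sign of $\varphi$.}
The number $e^{-v_\lambda(\ri;\m q)}$ is the power mean of order $\lambda$
of $e^{-u(\ri,\cdot)}$ with weights $q_\ri$. For positive weights and
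positive values that are not all equal, the power mean is continuous and
strictly increasing in $\lambda\ge0$, and lies strictly below the largest
value \citep[Chapter~II]{hardy52}. So $\Delta_K$ is continuous, strictly
decreasing, and strictly above $\min_yu(\ri,y)-\bar u$. If
$\min_yu(\ri,y)\ge\bar u$, then $\varphi>0$ and $x_K=1$. Otherwise
$\underline u=\bar u$, so $c\lambda_\sa=d_\sa^C<d_\ri^C\le c\lambda_\ri$ and
$\varphi$ is strictly decreasing. Either way $x_K$ is well defined, and
\begin{equation}\label{eq:sign}
\varphi>0\text{ on }[0,x_K),\qquad\varphi<0\text{ on }(x_K,1].
\end{equation}

\paragraph{Step 3: frequency and price.}
Suppose $\bar x:=\limsup_tx_t>x_K$. Then $\bar x>0$, so risk is chosen
infinitely often. Since safe choices never raise $x_t$, there are dates
$t_j\to\infty$ with $a_{t_j+1}=\ri$ and $x_{t_j+1}\to\bar x$. As
$|x_{t+1}-x_t|\le1/(t+1)$, also $x_{t_j}\to\bar x$. Optimality gives
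$\Delta_K(\lambda_{t_j})\ge0$ for large $j$, so $\varphi(\bar x)\ge0$,
contrary to \eqref{eq:sign}. The same argument for the safe frequency
$1-x_t$ gives $\liminf_tx_t\ge x_K$. Thus $x_t\to x_K$, and the criterion
for a cycle follows from the definition of $x_K$.

Finally, \eqref{eq:tilt} and Lemma~\ref{lem:data}(i) give, for large $t$,
\[
\log\frac{\chi_K}{1-\chi_K}=\log\frac{\pi_0(\m q^C)}{\pi_0(\m q^S)}
+t\Gamma_t-\mu_t(k_C-k_S).
\]
Dividing by $t$ gives the limit of $\mu_t/t$. \qed

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
Since $\kappa$ takes a negative value, $Z(\mu):=\E_\pi[e^{-\mu\kappa}]$ is
strictly convex and tends to infinity as $\mu\to\infty$. It therefore has a
unique minimizer on $\R_+$, characterized by $Z'(\mu)\ge0$ and
$\mu Z'(\mu)=0$. With $\eta=\pi e^{-\mu\kappa}/Z(\mu)$ we have
$Z'(\mu)=-Z(\mu)\E_\eta[\kappa]$, so these conditions are \eqref{eq:tilt}.
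They hold at $\mu=0$ exactly when $\E_\pi[\kappa]\le0$. Finally, for
$\nu\in\mathcal E_K$,
\[
R(\nu\Vert\pi)=R(\nu\Vert\eta)-\mu\E_\nu[\kappa]-\log Z(\mu)\ge-\log Z(\mu),
\]
with equality exactly when $\nu=\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:data}]
(i) The pair $(a,y)$ has occurred $t\alpha_t(a)\hat p_{t,a}(y)$ times. With
$\hat{\m p}_t:=(\hat p_{t,a})_{a\in A}$ and $e^{-\infty}:=0$, it follows that
\[
L_t(\m p)=L_t(\hat{\m p}_t)\,e^{-tD_t(\m p)}
\qquad\text{for all }\m p\in\Delta(Y)^A.
\]
This gives the formula for $\pi_t$. Since $D_t\ge0$, it also shows that
$\hat{\m p}_t$ maximizes $L_t$, so the first term in \eqref{eq:concern} is
$t\min_QD_t$. The second term is $t\sum_a\alpha_t(a)\sigma_a(\hat p_{t,a})$
by the definition of $\sigma_a$.

(ii) Let $\Omega_0$ be the event that $\hat p_{t,a}\to p^\star_a$ for every
action $a$ that is played infinitely often. To find its probability, draw an
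i.i.d.\ sequence from $p^\star_a$ for each $a$, independently across
actions, and reveal its $n$th term at the $n$th play of $a$. A finite
history consistent with the policy then has probability
$\prod_ip^\star_{a_i}(y_i)$, so this scheme reproduces the law of the
process. By the strong law, $\Omega_0$ has probability one. On $\Omega_0$,
for every action $a$ and every continuous $w:\Delta(Y)\to\R$,
\[
\alpha_t(a)\big[w(\hat p_{t,a})-w(p^\star_a)\big]\longrightarrow0.
\]
Indeed, both factors are bounded, the first vanishes if $a$ is played
finitely often, and the second vanishes otherwise. Apply this to
$w=R(\cdot\Vert q_a)$, which is continuous because $q_a$ has full support,
and to $w=\sigma_a$. Summing over $a$ and using (i) and the finiteness of
$Q$ gives both limits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
The first error is nonnegative because $\eta_t\in\mathcal E_K$, and the
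second by \eqref{eq:weak}. Their sum is
$\E_{\eta_t}[D(\cdot;\alpha)]-\Phi(\rho_t;\alpha)$. Apply \eqref{eq:gap} to
a model that attains $\Phi(\rho_t;\alpha)$, and replace $D_t$ by
$D(\cdot;\alpha)$, which changes each side by at most
$\max_Q|D_t-D(\cdot;\alpha)|$. The last claim follows from
Lemma~\ref{lem:data}(ii).
\end{proof}

\end{document}
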